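# A Short Proof that Periodic Billiard Orbits Are Dense in Rational Polygons

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Consider a particle that travels in straight lines at unit speed in a polygon $Q$ and bounces elastically off the sides. Its state is a pair $(q,\varphi)$, a position and a direction, and these pairs form the phase space $\mathcal M$ of the billiard flow. The polygon is *rational* when the directions of any two sides differ by a rational multiple of $\pi$. This article gives a self-contained proof of the following theorem of Boshernitzan, Galperin, Krüger and Troubetzkoy [BGKT].

**Theorem 1.** *If $Q$ is rational, then every nonempty open subset of $\mathcal M$ contains a periodic point of the billiard flow.*

The original proof starts from Masur's theorem [M] that periodic directions are dense, which was obtained by Teichmüller theory. Later Smillie [S] and Vorobets [V] gave elementary arguments based on systems of disjoint saddle connections and triangulations. The proof below uses none of these results and no dynamical input such as minimality or ergodicity. It consists of a comparison of areas, an induction on parallelograms in the plane, and the pigeonhole principle. It also yields Masur's theorem and Vorobets's almost everywhere form of theorem 1.

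Section 2 sets up the unfolded billiard and describes the earlier proofs. Section 3 lists the results, which are proved in section 4. Borrowed ideas are credited in section 5.

## 2. Description of the unfolded billiard

We recall the construction of [ZK]. For a side $e$ of $Q$, let $r_e$ be the linear part of the reflection in $e$. Since $Q$ is rational, the $r_e$ generate a finite group $\Gamma$. Take disjoint copies of the polygons $gQ$, $g\in\Gamma$, and glue the side $ge$ of $gQ$ to the side $gr_ee$ of $gr_eQ$ by a translation. This gives a compact surface $X$, whose area we denote by $A$.

Let $\Sigma\subset X$ be the finite set coming from the vertices, and put $X_0:=X\setminus\Sigma$. The changes of chart on $X_0$ are translations. Each point of $\Sigma$ is a cone point whose angle is a multiple of $2\pi$. Let $2\pi m$ be the sum of these angles. Then $2m$ horizontal rays leave $\Sigma$, and they cut a small neighborhood of $\Sigma$ into $2m$ open half-discs. Exactly $m$ of these lie above their vertex. We call them the *upper sectors*.

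A *segment* is a straight path in $X$ with no point of $\Sigma$ in its interior, and its *vector* is its displacement in $\mathbf R^2$. A segment with nonzero vector is a *saddle connection* if both ends lie in $\Sigma$, and a *closed trajectory* if both ends are the same point of $X_0$. Regard $Q$ as the copy in $X$ with $g=1$. A closed trajectory that passes through an interior point $q$ of $Q$ in direction $\varphi$ folds onto a periodic billiard orbit through $(q,\varphi)$ which avoids the vertices.

The surface is covered by finitely many small open discs and cones, none of which contains a saddle connection or a closed trajectory. So the lengths of these paths have a positive lower bound, and we rescale $Q$ to make them all at least $3$. The vector $(x,y)$ of a closed trajectory then satisfies

$$|s|\le 1\ \text{ and }\ |x-sy|\le 1\quad\Longrightarrow\quad |y|\ge 1, \tag{1}$$

because $3\le |x|+|y|\le 1+2|y|$.

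A map $f$ from a convex set $C\subset\mathbf R^2$ to $X_0$ is a *local translation* if it is a translation in a chart near each point of $C$. Such a map does not increase distances, so it extends continuously to a map $\overline C\to X$. It has two further properties.

**(a)** *The map $f$ does not increase area, and it preserves area if it is injective. In particular, it is not injective if $C$ has area greater than $A$.*

**(b)** *If $f(u+v)=f(u)$ for one point $u$ of $C\cap(C-v)$, then the same holds for all of them.* Indeed, this set is convex, and the equality holds on a relatively open and closed subset.

For $z\in X_0$, write $z+v$ for the end of the segment from $z$ with vector $v$, when that segment exists. The set $D_z$ of vectors $v$ for which $z+v$ exists and lies in $X_0$ is open, and $v\mapsto z+v$ is locally a translation on it. For an upper sector $\sigma$ and a vector $v=(x,y)$ with $y>0$, we define $\sigma+v$ and $D_\sigma$ in the same way, using segments that leave $\Sigma$ through $\sigma$.

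We can now describe the earlier proofs. In [BGKT] a periodic orbit is supplied by [M], and it is shown to shadow a long orbit in a nearby direction that is uniquely ergodic [KMS], or just minimal. The simplest complete proof that I know of is in [V], which follows the method of [S]. There one enlarges a family of pairwise disjoint saddle connections while keeping it short by affine deformations. The process stops because a maximal family is a triangulation with $3m$ edges. A geometric case analysis [V, Proposition 3.1] shows that the family can be enlarged unless it already cuts $X$ into triangles and cylinders. The directions of the cylinders are then treated separately.

Here we ask only for one saddle connection from each upper sector. They may cross each other freely, so each is found without looking at where the others run, and their complement is never examined.

## 3. Results

From now on $Q$ is rational. The proof of theorem 1 also gives the following refinement, due to Vorobets [V, Theorem 1.7].

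**Theorem 2.** *For almost every $q\in Q$, the directions $\varphi$ for which $(q,\varphi)$ is periodic are dense in the circle.*

Both theorems follow from two statements about $X$. For $s\in\mathbf R$ and $w,h>0$, define the *box*

$$B(s,w,h):=\{(x,y):\ |x-sy|\le w,\ \ 0<y\le h\}.$$

It is a parallelogram of area $2wh$. A box *serves* an upper sector $\sigma$ if it contains the vector of a saddle connection that leaves through $\sigma$. Equivalently, the box is not contained in $D_\sigma$. An *$\varepsilon$-box* is a box $B(s,\varepsilon/h,h)$ with $|s|\le\varepsilon$ and $h\ge1$. For small $\varepsilon$ it is nearly vertical and has small area.

**Theorem 3.** *For every $\varepsilon>0$, some $\varepsilon$-box serves all the upper sectors.*

The second statement says that such a box forces most points to be periodic.

**Theorem 4.** *Suppose that $B(s,w,h)$ serves all the upper sectors. Then every point of $X$ outside a set of area at most $12m^2wh$ lies on a closed trajectory whose vector $(x,y)$ satisfies $|x-sy|\le 3mw$.*

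## 4. Proofs of theorems

**Proof of theorems 1 and 2:**

We use theorems 3 and 4, which are proved below. Let $I$ be a nonempty open arc of directions. Rotate the axes so that $I$ contains the upward vertical. For $0<\varepsilon\le 1/(3m)$, apply theorem 4 to the $\varepsilon$-box given by theorem 3. Outside a set of area at most $12m^2\varepsilon$, every point of $X$ lies on a closed trajectory with $|x-sy|\le 3m\varepsilon\le 1$. By (1) we have $|y|\ge1$, and so

$$|x/y|\le |s|+3m\varepsilon\le 4m\varepsilon .$$

When $\varepsilon$ is small, this trajectory, traversed upward, has its direction in $I$. Letting $\varepsilon\to0$, we see that almost every point of $X$ lies on a closed trajectory with direction in $I$.

Hence for almost every $q\in Q$ there is a $\varphi\in I$ such that $(q,\varphi)$ is periodic. As $I$ is arbitrary, this proves theorem 1. Letting $I$ run through a countable basis of arcs proves theorem 2. ∎

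**Proof of theorem 3:**

We first show that large boxes suffice:

$$\text{if } |s|\le1,\ w\le1\ \text{and}\ wh>A,\ \text{then } B(s,w,h)\text{ serves every upper sector.} \tag{2}$$

Suppose instead that this box $B$ lies in $D_\sigma$ for some $\sigma$. The open parallelogram $\{0<x-sy<w,\ 0<y<h\}$ has area $wh>A$. By (a), it contains two points with the same image under $u\mapsto\sigma+u$. Taken in the right order, their difference $v=(x,y)$ satisfies $|x-sy|<w$ and $0\le y<h$. It is the vector of a closed trajectory, so $y\neq0$ by (1). Thus $v$ is an interior point of $B$. By (b),

$$\sigma+(v+tv)=\sigma+tv\qquad\text{for all small } t>0 .$$

Letting $t\to0$ gives $\sigma+v\in\Sigma$, although $v\in D_\sigma$. This proves (2).

Now number the upper sectors. We show by induction on $k$ that, for every $\varepsilon>0$, some $\varepsilon$-box serves the first $k$ of them. For $k=0$ any $\varepsilon$-box will do. Assume the statement for some $k<m$. Given $\varepsilon$, put $\delta:=\min\{1,\ \varepsilon/(2A+2)\}$, and take a $\delta^2$-box $B=B(s,\delta^2/h,h)$ that serves the first $k$ sectors. By (2), a saddle connection leaves through the next sector with a vector $(x,y)$ satisfying

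$$|x-sy|\le \delta/h,\qquad 0<y\le 2Ah/\delta .$$

It remains to find an $\varepsilon$-box that contains both $B$ and $(x,y)$.

If $y\le h$, take $B(s,\varepsilon/h,h)$. If $y>h$, put $s':=x/y$. Then $|s'-s|\le\delta/(hy)$, so $|s'|\le2\delta\le\varepsilon$. Since $\delta/h\le 2A/y$, every $(x',y')\in B$ satisfies

$$|x'-s'y'|\ \le\ \frac{\delta^2}{h}+h\,|s'-s|\ \le\ \frac{2A\delta}{y}+\frac{\delta}{y}\ \le\ \frac{\varepsilon}{y}.$$

So in this case we take $B(s',\varepsilon/y,y)$. ∎

**Proof of theorem 4:**

We will follow strips of several widths downward from a point. The hypothesis allows a strip to run into $\Sigma$ for the first time only near one of its edges. Two of these collisions occur along the same horizontal ray, and this closes the orbit.

Use $(x-sy,y)$ as coordinates in the plane. This preserves areas and horizontal lines, so we may assume that $s=0$ and that the box is $B=[-w,w]\times(0,h]$.

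Call $z\in X_0$ *good* if $D_z$ contains $[-6mw,6mw]\times[-h,0]$. If $z$ is not good, some segment from $z$ to $\Sigma$ has its vector in this rectangle. Reversing the segment, we see that either $z$ lies on one of the $2m$ horizontal rays, or $z=\sigma+u$ for an upper sector $\sigma$ and some $u\in[-6mw,6mw]\times(0,h]$. The maps $u\mapsto\sigma+u$ do not increase area. So the points that are not good have total area at most $m\cdot12mwh$.

Fix a good point $z$ and write $f(u):=z+u$. We must find a nonzero $v=(x,y)$ with $f(v)=f(0)$ and $|x|\le3mw$. For the $2m+1$ integers $j$ with $3m\le j\le5m$, consider the half-strips

$$S_j:=\{(x,y):\ |x|\le(j+1)w,\ \ y\le0\}.$$

Suppose first that $S_{3m}\subset D_z$. By (a), two points of $[-w,w]\times(-\infty,0]$ have the same image. Taken in the right order, their difference $v$ lies in $[-2w,2w]\times(-\infty,0]$. Then (b), applied on $S_{3m}$, gives $f(v)=f(0)$, as required.

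Otherwise each closed set $S_j\setminus D_z$ is nonempty. Among its highest points, let $a_j=(x_j,y_j)$ be one nearest to the vertical axis. Since $z$ is good, $y_j<-h$. The part of $S_j$ strictly above $a_j$ is convex and lies in $D_z$. So the segment from $z$ with vector $a_j$ exists and ends at a point $p_j\in\Sigma$, and $f$ tends to $p_j$ as we approach $a_j$ within that part. We claim that

$$jw<|x_j|\le(j+1)w . \tag{3}$$

If $|x_j|\le jw$, then $a_j+B$ lies in $S_j$ strictly above $a_j$, and hence in $D_z$. So $u\mapsto f(a_j+u)$ is a local translation $B\to X_0$ that tends to $p_j$ as $u\to0$. Near $0$ its image lies in a single upper sector $\sigma$, and therefore it is the map $u\mapsto\sigma+u$. Thus $B\subset D_\sigma$, contrary to the assumption that $B$ serves $\sigma$. This proves (3).

By (3) and the choice of $a_j$, the set $D_z$ contains the rectangle

$$C_j:=[-jw,jw]\times[y_j,0].$$

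It also contains the horizontal segment from $a_j$ to $(0,y_j)$, except for $a_j$ itself. The image of this segment is the initial piece, of length $|x_j|$, of a horizontal ray leaving $p_j$.

There are $2m+1$ indices and only $2m$ horizontal rays, so two indices $j<k$ give the same ray. Then $x_j$ and $x_k$ have the same sign, and $|x_j|<|x_k|$ by (3). The point at distance $|x_j|$ along this ray has two descriptions:

$$f(0,y_j)=f(x_k-x_j,\ y_k). \tag{4}$$

By (3), $0<|x_k-x_j|<(2m+1)w\le3mw\le jw$. Also $y_j\le y_k<0$, because $S_j\subset S_k$. Hence $C_j$ contains both points appearing in (4), and it contains their difference

$$v=(x_j-x_k,\ y_j-y_k)\neq0 .$$

Now (b), applied on $C_j$, gives $f(v)=f(0)$. ∎

## 5. Acknowledgements

Theorem 1 belongs to [BGKT] and theorem 2 to [V]; only the proof is offered as new. The closest earlier work is that of Smillie [S] and Vorobets [V]. From them I take the idea of adding one saddle connection at a time at the cost of a square root in the size parameter, and from [V] the aim of covering all but a small area by closed trajectories. The same square root induction, for points in ellipsoids, appears in [SSW]. Statement (2) is a variant of the known Dirichlet theorem for saddle connections (see [MTW]), and a similar area argument in a sector of angle $\pi$ occurs in the proof of [V, Proposition 3.1]. That a flat strip which overlaps itself contains a closed trajectory is classical.

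What I have not found elsewhere is the induction over upper sectors with no disjointness requirement (theorem 3), and the closing argument which shows that this weaker information is enough (theorem 4).
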